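\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Degree of irrationality of divisors on Fano type fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dar}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We prove that a boundary component with coefficient at least $t$ on a $d$-dimensional Fano type log Calabi--Yau fibration has degree of irrationality over its image bounded in terms of $d$ and $t$. This answers a question of Birkar and Loginov in all dimensions, including the case of birational contractions. As a consequence, we bound the degree of irrationality of divisors with small log discrepancy over klt singularities. For $t<1$ we use the recently announced existence of good minimal models. For $t=1$ we do not.
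\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we bound the non-rationality of divisors on Fano type fibrations. Let $(X,B)\to Z$ be a log Calabi--Yau fibration of Fano type, and let $D$ be a component of $B$ with coefficient at least $t>0$ which is mapped to a point. When $\dim X=3$ and $\dim Z>0$, Birkar and Loginov proved that $D$ is birationally ruled over a curve whose gonality is bounded in terms of $t$ (see \cite[Theorem 1.3]{bl}). The genus of this curve is unbounded in general, and so is its gonality if $t$ is not fixed. They asked whether, in every dimension, $D$ has a rationally connected fibration over a variety with bounded degree of irrationality (see \cite[Question 1.4]{bl}).

Birkar and Qu gave an affirmative answer for irreducible fibers of klt Fano fibrations over a curve whose general fibers are $\epsilon$-lc, with a bound depending also on $\epsilon$ (see \cite{bq1}). Over bases of higher dimension, bounds are known for the Stein degree, which is a weaker invariant (see \cite{bq2}, \cite{bq3}, \cite{oai-stein}, and \cite{jq}).

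We answer the question in general. Our induction requires arbitrary ground fields and centers of arbitrary codimension, so we prove the following statement. Here $\irr(L/K)$ is the least degree of $L$ over a purely transcendental extension of $K$, and $a(D,X,B)$ is the log discrepancy.

\begin{thm}\label{main}
For every positive integer $d$ and every $t\in(0,1]$, there is a constant $C(d,t)$ with the following property. Let $f\colon X\to Z$ be a contraction of normal varieties over a field $k$ of characteristic zero such that $X$ is of Fano type over $Z$ and $\dim X=d$. Let $(X,B)$ be an lc pair with $K_X+B\sim_{\mathbb R,Z}0$. Let $x\in X$ be the generic point of the center of a prime divisor $D$ over $X$ with $a(D,X,B)\le 1-t$. Then
\[
\irr\bigl(k(x)/k(f(x))\bigr)\le C(d,t).
\]
\end{thm}

In the next three corollaries, $k$ is algebraically closed.

\begin{cor}[{\cite[Question 1.4]{bl}}]\label{cor-bl}
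Let $(X,B)\to Z$ be as in Theorem \ref{main}, and let $D$ be a component of $B$ with coefficient at least $t$ which is mapped to a point. Then there is a dominant rational map $D\dar\mathbb P^{d-1}$ of degree at most $C(d,t)$.
\end{cor}

\begin{cor}\label{cor-sing}
Let $(Z,\Delta)$ be an lc pair on a $d$-dimensional klt variety $Z$. Let $D$ be a prime divisor over a closed point of $Z$ with $a(D,Z,\Delta)\le 1-t$. Then the degree of irrationality of $D$ is at most $C(d,t)$.
\end{cor}

\begin{cor}\label{cor-contr}
Let $X\to Z$ be a contraction with $\dim Z>0$ such that $X$ is $\epsilon$-lc of dimension $d$ and $-K_X$ is ample over $Z$. Then every prime divisor on $X$ which is mapped to a point has degree of irrationality bounded in terms of $d$ and $\epsilon$.
\end{cor}

For lc centers, we also control the base of the maximal rationally connected (MRC) fibration.

\begin{thm}\label{main-lc}
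Let $(X,B)\to Z$ be as in Theorem \ref{main}, with $B$ a $\Q$-divisor, and let $x$ be the generic point of an lc center. Let $K$ be the algebraic closure of $k(f(x))$ in $k(x)$, and let $R$ be the base of the MRC fibration of a $K$-variety with function field $k(x)$. Then $[K:k(f(x))]$, $\irr(K(R)/K)$, and $\irr(k(x)/K)$ are bounded in terms of $d$.
\end{thm}

We comment on the inputs. We use the b-semiampleness theorem of \cite{bfmt} and several boundedness theorems of Birkar. For $t<1$ we also use the existence of good minimal models, which is taken from the recent preprint \cite{oai} (see also \cite{nonvan}). It enters at exactly one place, Lemma \ref{chambers}, and Theorem \ref{main-lc} is independent of it. Corollary \ref{cor-contr} additionally uses the preprint \cite{oai-cartier}.

The proof follows the point $x$ through a minimal model program until it first lies on a contracted curve. The program is chosen so that $x$ is then mapped into the image of the non-klt locus. For divisors, this device appears in Fujino's proof of the Hacon--M\textsuperscript{c}Kernan rational chain connectedness theorem (see \cite[Lemma 5.2]{fujino-rcc} and \cite{hm}). In Section \ref{sec3}, we use it to move $x$ into a minimal lc center $W$. If $\dim Z>0$, we then move $W$ into a Fano type variety of smaller dimension. If $Z$ is a point, this may be impossible. In that case we treat the fibers of the MRC fibration of $W$ in Section \ref{sec4} and its base in Section \ref{sec5}.

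All fields have characteristic zero. Varieties are integral and quasi-projective, and boundaries have rational coefficients unless stated otherwise. Our reference for singularities of pairs is \cite{kollar}. For the minimal model program over non-closed fields, see \cite{lm}. Results stated over algebraically closed fields are applied after base change, with which linear systems and ample models commute.

\section{Preliminaries}\label{sec2}

A quantity is \emph{bounded} if it has an upper bound which depends only on the numerical data fixed in the statement at hand, and not on the ground field. A normal projective variety $V$ is regarded as a geometrically integral variety over $H^0(V,\mathcal O_V)$. Rational connectedness and uniruledness are meant geometrically. We write $R(V)$ for the base of the MRC fibration of $V$, and $\kappa_\sigma(V)$ for the numerical Kodaira dimension of a smooth projective model. We use \cite{bdpp} and \cite{ghs} freely.

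\begin{defn}[Degree of irrationality]
For a finitely generated field extension $L/K$, let $\irr(L/K)$ be the minimum of $[L:K(u_1,\dots,u_r)]$ over all transcendence bases. For $K\subset L\subset M$ we have
\begin{equation}\label{tower}
\irr(M/K)\le\irr(M/L)\cdot\irr(L/K).
\end{equation}
The algebraic closure of $K$ in $L$ has degree at most $\irr(L/K)$ over $K$.
\end{defn}

\begin{defn}[Fano type fibrations]
A \emph{Fano type fibration} $(X,B)\to Z$ consists of an lc pair $(X,B)$ and a contraction $f\colon X\to Z$ such that $K_X+B\sim_{\Q,Z}0$ and $X$ is of Fano type over $Z$. The latter means that $-(K_X+\Theta)$ is ample over $Z$ for some klt pair $(X,\Theta)$. The dimension of the fibration is $\dim X$. A subset of $X$ \emph{lies over} $z\in Z$ if it is contained in $f^{-1}(z)$.

A \emph{Calabi--Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\sim_\Q0$. It has \emph{index} $n$ if $n(K_X+B)\sim0$. We do not require $n$ to be minimal.
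\end{defn}

\begin{defn}[$t$-points]
Let $(X,B)$ be lc and $t\in(0,1]$. A \emph{$t$-point} is the generic point of $X$, or the generic point of the center of a prime divisor $D$ over $X$ with $a(D,X,B)\le1-t$. An lc center is \emph{minimal} if it contains no other lc center.
\end{defn}

Intersections of lc centers are unions of lc centers, and minimal lc centers are normal (see \cite[Theorem 9.1]{fujino-fund}).

\begin{defn}[Boundedness over the ground field]
Let $X$ be a normal projective $K$-variety of dimension $e$ and $\Sigma$ a reduced divisor. We say that $(X,\Sigma)$ is \emph{bounded} if $A^e$ and $\Sigma\cdot A^{e-1}$ are bounded for some very ample divisor $A$ \emph{defined over $K$}.
\end{defn}

If $X$ is bounded and $(X,B)$ is a Calabi--Yau pair of bounded index, then $(X,\Supp B)$ is bounded, because $-K_X\cdot A^{e-1}\le(e-1)A^e+2$.

\begin{rem}\label{closed}
Let $(X,B)\to Z$ be a Fano type fibration and let $z\in Z$ have closure of dimension $r$. We may always replace $Z$ by an affine neighborhood of $z$. Choose $Z\to\mathbb A^r$ which maps $z$ to the generic point, and pass to the generic fiber. Then $z$ becomes closed and the dimension drops by $r$. Residue fields and log discrepancies over $z$ do not change.
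\end{rem}

We will use the following facts.

\begin{itemize}
\item[(F1)] Let $(X,B)\to Z$ be a Fano type fibration. Any finite set of exceptional divisors with log discrepancy less than one can be extracted by a $\Q$-factorial model. Multi-section rings on $X$ are finitely generated over $Z$, we can run the minimal model program for any $\Q$-Cartier divisor, and there are only finitely many possible outputs (see \cite{bchm}). Such extractions, birational contractions over $Z$, and targets of contractions over $Z$ are of Fano type over $Z$. Projective varieties of Fano type are rationally connected (see \cite{zhang} and \cite{hm}).
\item[(F2)] Suppose also that $Z$ is a point and $a(D,X,B)\le1-1/q$, where $q\in\mathbb Z_{>0}$. Then there is a Calabi--Yau pair $(X,B^+)$ with $a(D,X,B^+)\le1-1/q$ whose index is bounded in terms of $q$ and $\dim X$. To see this, extract $D$, run the $-(K+D/q)$-minimal model program, and apply \cite[Theorem 1.7]{bir-compl}.
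\item[(F3)] Let $(X,\Delta)$ be a projective $\epsilon$-lc pair of fixed dimension such that $n\Delta$ is integral and $-(K_X+\Delta)$ is ample. Then a bounded multiple of $-(K_X+\Delta)$ is very ample of bounded degree (see \cite[Theorem 1.1]{bir-bab}, \cite[Lemma 2.24]{bir-compl}, and \cite{kollar-eff}).
\item[(F4)] Let $X$ be a projective $\epsilon$-lc variety of fixed dimension and $N$ a nef and big Weil divisor with $N-K_X$ pseudo-effective. Then $|mN|$ is birational for a bounded $m$ (see \cite[Theorem 1.1]{bir-pol}).
\item[(F5)] If $(X,B)$ is a $\Q$-factorial dlt Calabi--Yau pair of index $n$, then $(X,B-\lfloor B\rfloor)$ is $\frac1n$-lc. Indeed, nonzero log discrepancies of $(X,B)$ are at least $1/n$, and $\lfloor B\rfloor$ is Cartier at the generic point of each lc center.
\end{itemize}

On birational models of a log Calabi--Yau fibration, we often use the same letter for the crepant boundary. The two recent results mentioned in Section \ref{sec1} are as follows.

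\begin{thm}[{\cite[Theorem 1.5]{bfmt}}]\label{bsemi}
The moduli part of an lc-trivial fibration whose boundary is effective over the generic point of the base is b-semiample.
\end{thm}

\begin{thm}[{\cite[Theorem 11.1]{oai}}]\label{gmm}
Every complex projective lc pair with real boundary and pseudo-effective log canonical divisor has a good minimal model.
\end{thm}

We close this section with three lemmas.

\begin{lem}\label{rc}
If $V$ is a rationally connected $K$-variety of fixed dimension, then $\irr(K(V)/K)$ is bounded.
\end{lem}

\begin{proof}[Proof of Lemma \ref{rc}]
The variety $V$ is birational over $K$ to a Mori fiber space with terminal generic fiber and rationally connected base. Apply (F3) and a general linear projection to the generic fiber, and conclude by \eqref{tower} and induction.
\end{proof}

\begin{lem}\label{bdd}
Let $(X,B)$ be a projective lc pair of fixed dimension with $(X,\Supp B)$ bounded. Then the closure of every $t$-point has bounded degree, and hence bounded degree of irrationality.
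\end{lem}

\begin{proof}[Proof of Lemma \ref{bdd}]
Over the algebraic closure, choose a log resolution from a bounded family. The center of a divisor with log discrepancy less than one is a stratum of the resulting simple normal crossing divisor. The number of strata and the degrees of their images are bounded.
\end{proof}

\begin{lem}[Canonical bundle formula]\label{cbf}
Let $(Y,B)$ be lc and let $g\colon Y\to T$ be a contraction with $K_Y+B\sim_{\Q,T}0$. Then there is an lc pair $(T,B_T)$ with $K_Y+B\sim_\Q g^*(K_T+B_T)$ and the following properties.
\begin{itemize}
\item[(i)] If a divisor $D$ over $Y$ does not dominate $T$, then $\ord_D|_{k(T)}$ is a multiple of $\ord_E$ for a divisor $E$ over $T$ with $a(E,T,B_T)\le a(D,Y,B)$. Thus $g$ maps $t$-points to $t$-points.
\item[(ii)] Every lc place of $(T,B_T)$ arises in this way from an lc place of $(Y,B)$.
\item[(iii)] Suppose that $(Y,B)$ is a Calabi--Yau pair of index $n$, that $Y$ is of Fano type over $T$, and that $T$ is rationally connected. Then the index of $(T,B_T)$ is bounded in terms of $n$ and $\dim Y$.
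\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{cbf}]
Let $B_{T'}$ and $M_{T'}$ be the discriminant and the moduli part on a high resolution $T'\to T$. Then $a(E,T',B_{T'})$ is the minimum of $a(D,Y,B)/m$ over all $D$ with $\ord_D|_{k(T)}=m\ord_E$. By Theorem \ref{bsemi}, some $|lM_{T'}|$ with $l\ge2$ is free. Let $G$ be a general member, and let $B_T$ be the pushforward of $B_{T'}+G/l$. This gives (i) and (ii).

For (iii), take a dlt model of $Y$ and run the $K_Y$-minimal model program over $T$. Properties (i) and (ii) are stable under composition. So, by (F5) and induction on $\dim Y-\dim T$, we may assume that the generic fiber $F$ is a $\frac1n$-lc Fano variety. By \cite[Proposition 6.3]{bir-compl}, there is a bounded $q$ such that $qM_{T'}$ is Cartier and $q(K_{T'}+B_{T'}+M_{T'})\sim0$. It remains to bound $l$, for which we may work over $\mathbb C$.

By (F3), the pair $(F,B|_F)$ defines a $\mathbb C(T)$-point of a fixed parameter scheme of finite type. We stratify this scheme so that the universal pair over each relevant stratum $\mathcal H$ is an lc-trivial fibration with a fiberwise log resolution. By Theorem \ref{bsemi} and Noetherian induction, we may assume that its moduli part descends to a smooth compactification $\overline{\mathcal H}$, where a fixed multiple $l_0M_{\overline{\mathcal H}}$ is free. We may also assume that the classifying map $\psi\colon T'\to\overline{\mathcal H}$ is a morphism.

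After an alteration making the monodromy unipotent, the moduli part is the canonical extension of a Hodge line bundle (see \cite[Section 8.4]{kollar-cbf} and \cite{bfmt}). Canonical extensions commute with pullback, so $M_{T'}\sim_\Q\psi^*M_{\overline{\mathcal H}}$. Since $T'$ is rationally connected, its Picard group is torsion-free. Hence $ql_0M_{T'}$ is free.
\end{proof}

\section{Moving a Point into a Minimal Lc Center}\label{sec3}

In this section, we develop the birational operations used in the induction. Throughout, $Z$ is affine and $z\in Z$ is a closed point, around which we shrink $Z$ as needed.

\begin{lem}\label{move}
Let $X\to Z$ be a contraction, $L$ an ample $\Q$-divisor, and $P\ne0$ an effective $\Q$-Cartier $\Q$-divisor lying over $z$. Assume that
\begin{itemize}
\item[(a)] $X$ is of Fano type over $Z$, or
\item[(b)] $Z$ is a point and $K_X+\Delta\sim_\Q-\varepsilon P$ for a klt pair $(X,\Delta)$ and some $\varepsilon>0$.
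\end{itemize}
Let $W\not\subset\Supp P$ be a scheme point or a closed subset lying over $z$. Then there are a rational number $\sigma>0$, a birational contraction $\phi\colon X\dar X'$, and a contraction $g\colon X'\to X''$ over $Z$ with the following properties, where $p$ and $q$ are the maps from a common resolution to $X$ and $X'$.
\begin{itemize}
\item[(1)] The map $\phi$ is an isomorphism near $W$. The divisor $P'=\phi_*P$ is $\Q$-Cartier and $g$-ample, and $p^*P\le q^*P'$.
\item[(2)] We have $p^*(L-\sigma P)\sim_\Q q^*g^*L''+F$, where $L''$ is ample, $F\ge0$ is $q$-exceptional, and $p(F)\cap W=\emptyset$.
\item[(3)] We have $g(W)\cap g(\Supp P')\ne\emptyset$.
\end{itemize}
If $\dim Z>0$, then $g$ is birational. If $W$ is the generic point of $X$, then $\dim X''<\dim X$, and $L$ need only be nef and big.
\end{lem}

\begin{proof}[Proof of Lemma \ref{move}]
Put $L_s=L-sP$. By \cite{bchm}, finitely many rational numbers cut the set of $s\ge0$ with $L_s$ big into intervals on whose interiors the ample model $X_s$ and the augmented base locus $\mathbf B_+(L_s)$ are constant. For such interior $s$, the transforms $L'$ and $P'$ on $X_s$ are $\Q$-Cartier, and $p^*L_s-q^*L'_s$ is effective and $q$-exceptional. The negativity lemma gives $p^*L\le q^*L'$, so $p^*P\le q^*P'$.

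The locus $\mathbf B_+(L_s)$ meets $W$ for $s\gg0$. This is clear if $Z$ is a point. Otherwise $-P'$ is nef for $s\gg0$ and $P'\neq0$, so $P'$ contains the whole fiber over $z$. Thus $X\dar X_s$ is not an isomorphism near $W$.

Let $\sigma$ be the least $s$ for which $\mathbf B_+(L_s)$ meets $W$. Let $X'=X_s$ for $s$ slightly less than $\sigma$, and let $g$ be the contraction defined by $L'_\sigma$. Then (1) and (2) hold, since $L'_s=L'_\sigma+(\sigma-s)P'$ is ample. By the choice of $\sigma$, some point of $W$ lies on a positive-dimensional fiber of $g$. This fiber meets $P'$, which gives (3). If $\dim Z>0$, the $g$-ample divisor $P'$ does not dominate $X''$, so $g$ is birational. If $W$ is the generic point, then $\sigma$ is the pseudo-effective threshold.
\end{proof}

In the next three lemmas, the ambient variety is assumed to admit a klt boundary, so that (F1) applies over it. The first is a form of the lc modification (cf.\ \cite{ox}).

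\begin{lem}\label{sep}
Let $(X,B)$ be lc and $\Gamma\ge0$ a Cartier divisor. There is a projective birational morphism $h\colon Y\to X$, extracting only lc places, with $h^*\Gamma=P+H$ as follows. The divisors $P$ and $H$ are effective $\Q$-Cartier Weil divisors, $\Supp P\subset\lfloor B_Y\rfloor$, $-P$ is $h$-ample, and $(Y,B_Y+\delta H)$ is lc for small $\delta>0$.

In particular, $H$ contains no lc center, $h(P)$ is the union of the lc centers contained in $\Gamma$, and $h$ is an isomorphism over $X\setminus h(P)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{sep}]
Let $\widetilde Y$ be a log resolution of $B+\Gamma$. Let $Y_1\to X$ be a $\Q$-factorial model extracting exactly the exceptional lc places on $\widetilde Y$, and let $P_1$ be the part of the pullback of $\Gamma$ supported on $\lfloor B_{Y_1}\rfloor$. Let $Y$ be the ample model of $-P_1$ over $X$.

On $\widetilde Y$, let $\widetilde B$ be the sum of the strict transform of $B$, the reduced exceptional divisor, and $\delta$ times the strict transform of the part of $\Gamma$ outside $\lfloor B\rfloor$. Let $\widetilde P$ be the transform of $P_1$. Then
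\[
K_{\widetilde Y}+\widetilde B\sim_{\Q,X}-\delta\widetilde P+\sum_E\bigl(a(E,X,B)-\delta\ord_E\Gamma\bigr)E,
\]
where $E$ runs over the exceptional divisors which are not lc places. For small $\delta$ the sum is effective, so this divisor has the same section ring over $X$ as $-\delta P_1$. Hence $(Y,B_Y+\delta H)$ is the lc model of the lc pair $(\widetilde Y,\widetilde B)$.
\end{proof}

For a divisor $D$, we write $k_D$ for the algebraic closure of $k$ in $k(D)$.

\begin{lem}\label{diff}
Let $(Y,B)$ be lc, let $S$ be a normal $\Q$-Cartier component of $\lfloor B\rfloor$, and write $K_S+B_S=(K_Y+B)|_S$. Let $D\ne S$ be a divisor with $a(D,Y,B)\le1-t$ whose center has generic point $y\in S$. Then there is a divisor $D'$ over $S$ with the same center such that
\[
a(D',S,B_S)\le1-t\qquad\text{and}\qquad[k_D:k]\le[k_{D'}:k]/t.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{diff}]
Let $Y'\to Y$ extract only $D$, with $-D$ ample over $Y$. The strict transform $S'$ is ample over $Y$. The fiber over $y$ is positive-dimensional and contained in $D$, so some component $\Xi$ of $S'\cap D$ dominates the center. It is a divisor on $S'$. Let $D'$ be a divisor over $\Xi$ on the normalization of $S'$.

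Suppose that $b$ geometric components of $D$ contain a given geometric component of $\Xi$. By the formula for the different on a surface, the coefficient of $D'$ is at least $1-1/r+bt/r$ for some $r\in\mathbb Z_{>0}$. It is at most one. Hence it is at least $t$, and $b\le1/t$. By Galois symmetry, every geometric component of $D$ contains one of $\Xi$. The second inequality follows.
\end{proof}

\begin{lem}[Adjunction]\label{adj}
Let $(X,\Delta)$ and $(X,B)$ be lc pairs such that every lc place of $(X,\Delta)$ is an lc place of $(X,B)$. Let $V$ be a minimal lc center of $(X,\Delta)$. Then there is an lc place $S$ of $(X,\Delta)$, realized as a normal divisor, such that $S\to V$ is a contraction of Fano type and $K_S+B_S=(K_X+B)|_S$ defines an lc pair. Every $t$-point of $(X,B)$ in $V$ is the image of a $t$-point of $(S,B_S)$.

Hence Lemma \ref{cbf} gives an lc pair $(V,B_V)$ with $K_V+B_V\sim_\Q(K_X+B)|_V$ for which these points are $t$-points. If $B=\Delta$, then $(V,B_V)$ is klt.
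\end{lem}

\begin{proof}[Proof of Lemma \ref{adj}]
By tie-breaking (see \cite[Section 8.7]{kollar-cbf}), a small perturbation $(X,\Delta')$ of $(X,\Delta)$ is lc with a unique lc place $S$, which is an lc place of $(X,\Delta)$ with center $V$. Let $Y\to X$ extract at most $S$, with $-S$ ample over $X$. Then $(Y,\Delta'_Y)$ is plt, $S$ is normal, and $S$ is the inverse image of $V$. So $S\to V$ is a contraction.

Let $(X,\Theta)$ be klt and let $\Theta_Y$ be the strict transform of $\Theta$ with $S$ removed. Then $K_Y+S+\Theta_Y\equiv_Xa(S,X,\Theta)S$. Adjunction for $(1-\varepsilon)\Delta'_Y+\varepsilon(S+\Theta_Y)$ shows that $S$ is of Fano type over $V$. The assertion on $t$-points follows from Lemma \ref{diff}. If $B=\Delta$, every lc center of $(S,B_S)$ dominates $V$ by minimality, so $(V,B_V)$ is klt by Lemma \ref{cbf} (ii).
\end{proof}

The following proposition is the key step. We run a minimal model program on an lc center, and then realize its output in the ambient variety.

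\begin{prop}\label{descent}
Let $(X,B)\to Z$ be a Fano type fibration and $x$ a $t$-point which lies on an lc center over $z$. Let $V$ be the smallest lc center containing $x$, and assume that $V$ is not minimal. Then there are a Fano type fibration $(X'',B'')\to Z$ and a $t$-point $x''$ over $z$ with $k(x'')\subset k(x)$ such that the following hold.
\begin{itemize}
\item[(1)] Either $\dim X''<\dim X$, or $(X'',B'')$ is crepant birational to $(X,B)$ and $x''$ lies on an lc center over $z$ of dimension less than $\dim V$.
\item[(2)] There is a Fano type fibration $(V',B_{V'})\to V''$ such that $V'$ is isomorphic to $V$ near $x$, the point $x$ is a $t$-point of it, and the image of $x$ has residue field $k(x'')$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition \ref{descent}]
\setcounter{step}{0}
In Step \ref{d1} we make $V$ minimal for a smaller boundary. In Step \ref{d2} we construct $V'\to V''$. In Step \ref{d3} we construct $X''$.

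\begin{step}\label{d1}
Choose an effective Cartier divisor which avoids $x$ and contains all lc centers that avoid $x$. Apply Lemma \ref{sep} and replace $X$ by the resulting model, which does not change $X$ near $x$. Then $x\notin P$, and $P$ contains every lc center that avoids $x$. We have $P|_V\ne0$, because $V$ met $h(P)$ and $P$ is the inverse image of $h(P)$.

For small $\varepsilon>0$, the variety $V$ is a minimal lc center of $(X,B-\varepsilon P)$. By Lemma \ref{adj}, there is a klt pair $(V,\Delta_V)$ with $K_V+\Delta_V\sim_\Q-\varepsilon P|_V$ for which $x$ is a $t$-point.
\end{step}

\begin{step}\label{d2}
Let $L$ be ample on $X$. Apply Lemma \ref{move} (b) to $V$, $L|_V$, $P|_V$, and $x$. We obtain $\sigma$ and $V\dar V'\to V''$. By Lemma \ref{move} (1), the pair $(V',\Delta_{V'})$ is klt and $-(K_{V'}+\Delta_{V'})$ is ample over $V''$. Adding a general relatively ample boundary gives the fibration in (2).

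Let $v''\in V''$ be the image of $x$. By Lemma \ref{move} (3), it lies in the closure of the image of a component of $P\cap V$.
\end{step}

\begin{step}\label{d3}
Put $M=(L-\sigma P)|_V$. Choose $m$ so divisible that the section ring of $mM$ is generated in degree one, $x$ is not a base point of $|mM|$, and $H^0(X,mL)\to H^0(V,mL)$ is surjective. Let $\Lambda\subset H^0(X,mL)$ be the inverse image of $H^0(V,mM)$.

Let $\Gamma$ be a general member of $\Lambda$. Then $x\notin\Gamma$. By Bertini's theorem on a log resolution, every lc place of $(X,B)$ attains its minimum on $\Lambda$ at $\Gamma$. Lemma \ref{sep} gives $h\colon Y\to X$, an isomorphism near $x$, with $h^*\Gamma=Q+H$. We identify $H^0(Y,jH)$ with the space of sections of $jmL$ whose pullbacks vanish along $jQ$. Then $\Lambda\subset H^0(Y,H)$.

Let $V_Y$ be the strict transform of $V$. Let $E$ be a component of $P\cap V$. Since $V$ is normal, $V_Y\to V$ is an isomorphism over the generic point of $E$. The corresponding divisor $E_Y\subset V_Y$ is a component of $V_Y\cap h^{-1}(P)$. As $h^{-1}(P)\subset\lfloor B_Y\rfloor$ is a divisor, $E_Y$ is an lc center. Therefore $E_Y\not\subset H$, and
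\[
\ord_E(Q|_{V_Y})=\ord_E(\Gamma|_V)\ge m\sigma\ord_E(P|_V).
\]
So restriction to $V$ defines a homomorphism
\[
\bigoplus_jH^0(Y,jH)\longrightarrow\bigoplus_jH^0(V,jmM).
\]
It is surjective in positive degrees, since $\Lambda\subset H^0(Y,H)$.

Let $X''$ be the ample model of $H$ over $Z$. We give it the boundary $B''$ obtained from an $H$-minimal model of $Y$ by Lemma \ref{cbf}. Then $V''$ is a closed subvariety of $X''$, and $Y\dar X''$ restricts to $V\dar V''$. This map is defined at $x$ and at the generic point of each $E_Y$. Thus $x''=v''$ is a $t$-point, and (2) holds. If $Y\dar X''$ is birational, then the closures of the images of the $E_Y$ are lc centers, and one of them contains $x''$ by Step \ref{d2}. This proves (1).\qedhere
\end{step}
\end{proof}

The next lemma is a variant of the construction of Koll\'ar components (cf.\ \cite{cxu}).

\begin{lem}\label{kol}
Let $(X,B)\to Z$ be a Fano type fibration with $\dim Z>0$ which has an lc center over $z$.
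\begin{itemize}
\item[(i)] There is a Fano type fibration $(X,B_0)\to Z$ with exactly one lc place $S_0$ such that $S_0$ lies over $z$ and is an lc place of $(X,B)$.
\item[(ii)] For any such $B_0$, the center $C$ of $S_0$ carries a Fano type fibration $(C,B_C)\to\Spec k(z)$ for which all $t$-points of $(X,B)$ in $C$ are $t$-points.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{kol}]
Let $(X,\Theta)$ be klt with $-(K_X+\Theta)$ ample. Let $G$ be a Cartier divisor through $z$ such that all lc centers in $f^*G$ lie over $z$. Put
\[
\Delta=(1-\varepsilon)B+\varepsilon\Theta+\lambda f^*G,
\]
where $\lambda$ is the lc threshold. Then $-(K_X+\Delta)$ is ample. On a fixed log resolution we see that, for small $\varepsilon$, all lc places of $(X,\Delta)$ are lc places of $(X,B)$ over $z$. Tie-breaking and adding a general ample boundary gives (i).

For (ii), apply the same construction to $B_0$. Then $S_0$ is the only lc place of $(X,\Delta)$. Lemma \ref{adj}, applied to $\Delta$ itself, shows that $C$ is of Fano type. Nadel vanishing gives $H^0(C,\mathcal O_C)=k(z)$. Lemma \ref{adj}, applied to $\Delta$ and $B$, gives $B_C$.
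\end{proof}

\begin{prop}\label{toFano}
Let $(X,B)\to Z$ be a Fano type fibration with $\dim Z>0$. Let $x$ be a $t$-point on a minimal lc center $W$ over $z$. Then there is a Fano type fibration $(C,B_C)\to\Spec k(z)$ with $\dim C<\dim X$ which has a $t$-point with residue field $k(x)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{toFano}]
Take $B_0$ and $S_0$ from Lemma \ref{kol}. If $W$ meets the center of $S_0$, then it is contained in this center, and Lemma \ref{kol} (ii) applies.

Otherwise, we make $S_0$ a $\Q$-Cartier divisor by a modification over its center. We then apply Lemma \ref{move} to $P=S_0$ and the closed set $W$. We obtain a birational morphism $g\colon X'\to X''$ and a point $s\in g(W)\cap g(S_0)$. On $X'$, the center $W$ is still minimal and disjoint from $S_0$.

On a dlt model of $(X',B)$, consider the lc centers whose images in $X''$ contain $s$. By \cite[Theorem 4.40]{kollar}, the minimal ones among them all have the same image. One of them maps into $W$, and hence onto $W$. Another maps into $S_0$. Therefore $g(W)\subset g(S_0)$.

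The map $g|_W$ is finite, since $S_0$ is $g$-ample and disjoint from $W$. Moreover, $W$ is an lc center of $(X',B-\varepsilon S_0)$, whose log canonical divisor is anti-ample over $X''$. By \cite[Theorem 11.1]{fujino-fund}, $R^1g_*\mathcal I_W=0$. So $g|_W$ is a closed embedding. We conclude by Lemma \ref{kol} (ii) on $X''$.
\end{proof}

\section{Rationally Connected Calabi--Yau Pairs}\label{sec4}

In this section, we bound rationally connected klt Calabi--Yau pairs of fixed index. Over $\mathbb C$, boundedness in codimension one is proved in \cite{hj}, and F.~Xu deduced boundedness from the existence of good minimal models (see \cite[Theorem 1.4]{fxu}). We need a polarization defined over the ground field, so we give a proof.

A \emph{terminalization} of a klt pair is a $\Q$-factorial model which extracts exactly the exceptional divisors with log discrepancy at most one.

\begin{lem}\label{chambers}
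Let $(V,\Delta)$ be a klt Calabi--Yau pair of fixed dimension and index over $K$. Let $\Sigma\supset\Supp\Delta$ be a reduced divisor with $(V,\Sigma)$ bounded. On a terminalization $V^\flat$, let $\Sigma^\flat$ be the sum of the strict transform of $\Sigma$ and the exceptional divisors. Let $W$ be the ample model of a big effective $\Q$-divisor $L$ supported on $\Sigma^\flat$, and let $\Sigma_W$ be the pushforward of $\Sigma^\flat$. Then $(W,\Sigma_W)$ is bounded.
\end{lem}

\begin{proof}[Proof of Lemma \ref{chambers}]
We first prove two assertions over $\overline K$.
\begin{itemize}
\item[(a)] Some effective integral divisor $L_0$ on $\Sigma^\flat$ with bounded coefficients has the same ample model as $L$.
\item[(b)] Let $L_1$ be a big effective integral divisor on $\Sigma^\flat$ with bounded coefficients. Then a bounded multiple of $L_1$ embeds its ample model, and this model and the pushforward of $\Sigma^\flat$ have bounded degree.
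\end{itemize}
The triples $(V,\Delta,\Sigma)$ are geometric fibers of one family over a $\Q$-scheme of finite type. By Noetherian induction, we may assume that they are dense in an integral base, and we may shrink the base and pass to finite covers. The geometric generic fiber is then a klt Calabi--Yau pair. We spread out its terminalization and the components $\Sigma_1,\dots,\Sigma_r$ of $\Sigma^\flat$.

On the geometric generic fiber, a small effective combination $G$ of the $\Sigma_i$ is $\Q$-linearly equivalent to the klt adjoint divisor $K_{V^\flat}+\Delta^\flat+G$. By Theorem \ref{gmm} and \cite[Section 8]{dhp}, the multi-section ring of the $\Sigma_i$ is finitely generated. Hence the cone $\sum\mathbb R_{\ge0}\Sigma_i$ is a finite union of rational polyhedral cones with the following property. On one resolution, the integral generators $G_a$ of such a cone pull back to $M_a+F_a$, where the $M_a$ are pullbacks of semiample divisors from a common birational contraction, and the $F_a$ are effective and exceptional over it.

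These data spread out. On a general fiber, the ample model of $\sum c_aG_a$ is that of $\sum c_aM_a$, and so depends only on $\{a\mid c_a>0\}$. Replacing each positive $c_a$ by one gives (a). Assertion (b) concerns finitely many relatively semiample divisors, so it also follows.

Finally, let $L_1$ be the sum of the distinct Galois conjugates of $L_0$. There are at most $r!$ of them, and each has ample model $W_{\overline K}$. Thus $L_1$ has ample model $W_{\overline K}$, has bounded coefficients, and is defined over $K$. Now apply (b).
\end{proof}

\begin{prop}\label{rccy}
Let $(W,\Delta)$ be a rationally connected klt Calabi--Yau pair of dimension $e$ and index $n$ over $K$, and let $L$ be an ample $\Q$-divisor. Then $L\sim_\Q L_1$ for an effective $L_1$ such that $(W,\Supp(\Delta+L_1))$ is bounded in terms of $e$ and $n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{rccy}]
We use induction on $e$, and may assume $e>0$ and $n\ge2$. Let $(W^\flat,\Delta^\flat)$ be a terminalization. Since $W^\flat$ is terminal and uniruled, $\Delta^\flat\ne0$. Apply Lemma \ref{move} (b) to the pullback of $L$, the divisor $\Delta^\flat\sim_\Q-K_{W^\flat}$, and the generic point. We obtain $g\colon W'\to T$ with $\dim T<e$ and $\Delta'$ ample over $T$, together with a relation
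\begin{equation}\label{decomp}
p^*L\sim_\Q q^*g^*L_T+\sigma p^*\Delta^\flat+F,
\end{equation}
where $L_T$ is ample and $F\ge0$ is exceptional over $W'$.

By Lemma \ref{cbf}, $T$ underlies a klt Calabi--Yau pair of bounded index. By induction, we may assume that $L_T\ge0$ and that $(T,\Supp L_T)$ is bounded with respect to a general very ample divisor $A$.

We now use \cite[Theorem 1.3]{bir-fib}: projective $\epsilon$-lc Fano type fibrations of fixed dimension, over a base with a very ample divisor $A$ of bounded degree, are log bounded if the nonzero boundary coefficients are bounded below and the log canonical divisor is the pullback of a divisor $N$ with $A-N$ ample. So $(W',\Delta'+\frac12g^*A)$ is log bounded over $\overline K$. Hence $K_{W'}$ has bounded Cartier index, and $(W',(1+\delta)\Delta')$ is klt for a fixed rational $\delta>0$.

By the bound on the length of extremal rays, $\delta\Delta'+(2e+1)g^*A$ is ample. It is defined over $K$ and has bounded volume and Cartier index. By \cite{kollar-eff}, a bounded multiple is very ample. Therefore $(W',\Supp(\Delta'+g^*L_T))$ is bounded over $K$.

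The variety $W^\flat$ is isomorphic in codimension one to a terminalization of $(W',\Delta')$, and $W$ is the ample model of $L$. By \eqref{decomp}, Lemma \ref{chambers} gives the result.
\end{proof}

\section{MRC Fibrations of Lc Centers}\label{sec5}

In this section, we prove a structural version of Theorem \ref{main-lc}. Neither Theorem \ref{gmm} nor Section \ref{sec4} is used here.

\begin{defn}[Tameness]
We define \emph{$C$-tame} geometrically integral $K$-varieties by induction on the dimension. The variety $V$ is $C$-tame if $R(V)$ is a point, or if there is a dominant rational map from $R(V)$ to a $C$-tame variety $J$ whose generic fiber $\Phi$ has the following properties. It is geometrically integral, $\dim\Phi>0$, $\kappa_\sigma(\Phi)=0$, and it is birational over $K(J)$ to a projective variety of degree at most $C$.

We say \emph{tame} when $C$ is bounded.
\end{defn}

Tameness depends only on $R(V)$. If $V$ is tame of fixed dimension, then $V$ and $R(V)$ have bounded degree of irrationality, by Lemma \ref{rc} and \eqref{tower}.

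\begin{thm}\label{tame}
Let $(X,B)\to Z$ be a Fano type fibration of dimension $d$, let $x$ be a $1$-point with image $z$, and let $K$ be the algebraic closure of $k(z)$ in $k(x)$. Then $[K:k(z)]$ is bounded, and $k(x)$ is the function field of a tame $K$-variety. The bounds depend only on $d$.
\end{thm}

The difficulty is to descend a polarization along the MRC fibration. The following lemma does this.

\begin{lem}\label{dom}
Let $(V,B)$ be a Calabi--Yau pair of fixed dimension such that $V$ is $\epsilon$-lc, and let $N$ be a nef and big $\Q$-Cartier Weil divisor. Then the MRC fibration can be written as $\pi\colon V\dar R\subset\mathbb P^M$ so that, on a resolution, $cN-\pi^*\mathcal O(1)$ is $\Q$-linearly equivalent to an effective divisor for a bounded $c$. Moreover, $\kappa_\sigma(R)=0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{dom}]
\setcounter{step}{0}
We use induction on $\dim V$. We may assume that $V$ is $\Q$-factorial and $\epsilon\le1/2$.

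\begin{step}
Suppose that $K_V$ is pseudo-effective. Then $B=0$, and $|mN|$ is birational for a bounded $m$ by (F4). If $V$ is canonical, we take its image as $R$.

Otherwise, a terminalization $(V^\flat,\Delta)$ has $\Delta\ne0$. Let $N^\flat$ be a general member of the moving part of $|mN|$ on $V^\flat$. The $N^\flat$-minimal model program is a $(K+\Delta+\delta N^\flat)$-minimal model program, and it contracts no divisor. Its output is $\epsilon$-lc, has nonzero boundary, and carries a nef and big Weil divisor whose pullback is at most that of $mN$ up to linear equivalence. So we may assume that $K_V$ is not pseudo-effective.
\end{step}

\begin{step}
Apply Lemma \ref{move} (b) to $N$, the divisor $B\sim_\Q-K_V$, and the generic point. We obtain an $\epsilon$-lc variety $V'$ and $g\colon V'\to T$ with $-K_{V'}$ ample over $T$ and
\[
N'+\sigma K_{V'}\sim_\Q g^*N_T,
\]
where $N_T$ is ample. Since $B\ge0$, the difference of the pullbacks of $N$ and $N_T$ is $\Q$-linearly equivalent to an effective divisor.

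Choose a general $\epsilon$-lc boundary $\Theta\sim_{\Q,T}-K_{V'}$. By \cite[Theorem 1.1]{bir-sing}, the generalized pair which it induces on $T$ is $\delta$-lc for a fixed $\delta>0$. Hence a small $\Q$-factorialization of $T$ is $\delta$-lc, and the fibers of $g$ over codimension one points have multiplicities at most $1/\delta$.

The geometric generic fiber $F$ of $g$ is bounded by (F3). Intersecting with a general curve section shows that $\sigma$ has bounded denominator $m_0$. The Weil divisor $m_0(N'+\sigma K_{V'})|_F$ is torsion, say of order $r$. The associated cyclic cover is an $\epsilon$-lc Fano variety whose anticanonical volume is $r$ times that of $F$. So $r$ is bounded by (F3).

Thus $rm_0(N'+\sigma K_{V'})$ is linearly equivalent to a vertical Weil divisor. This divisor is the pullback of a $\Q$-divisor which is $\Q$-linearly equivalent to $rm_0N_T$. By the bound on multiplicities, a bounded multiple of $N_T$ is $\Q$-linearly equivalent to a Weil divisor. By Lemma \ref{cbf}, $T$ underlies a Calabi--Yau pair. Since $R(T)=R(V)$, we conclude by induction.\qedhere
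\end{step}
\end{proof}

\begin{lem}\label{weil}
Let $F$ be a terminal projective $K$-variety of fixed dimension with $K_F\sim_\Q0$. If $F$ is birational over $K$ to a projective variety of bounded degree, then $F$ has a big Weil divisor of bounded volume defined over $K$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{weil}]
A hypersurface birational to $F$ gives a $K$-point of a fixed $\Q$-scheme of finite type. We stratify this scheme so that the family has simultaneous resolutions. On a relevant stratum, the generic fiber has a good minimal model of Kodaira dimension zero by \cite[Theorem 1.2]{hmx2} and invariance of plurigenera. We spread out this model with an ample divisor and use Noetherian induction. Thus $F$ has a bounded terminal minimal model over $K$, which is isomorphic to $F$ in codimension one.
\end{proof}

\begin{prop}\label{ext}
Let $(V,B)$ be a Calabi--Yau pair of fixed dimension over $K$, and let $V\to J$ be a contraction. If $J$ and the generic fiber are tame, then $V$ is tame.
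\end{prop}

\begin{proof}[Proof of Proposition \ref{ext}]
\setcounter{step}{0}
We use induction on $\dim V-\dim J$, which we may assume to be positive. Taking a dlt model, and then a terminalization of the underlying variety, we may assume that $V$ is $\Q$-factorial and terminal. Let $F$ be the generic fiber.

\begin{step}
In this step, we reduce to the case where $F$ satisfies the assumptions of Lemma \ref{weil}.

If $F$ is uniruled, the $K_V$-minimal model program over $J$ ends with a Mori fiber space over some $T$. By Lemma \ref{cbf}, $T$ underlies a Calabi--Yau pair. Passing from $V$ to $T$ changes neither $R(V)$ nor $R(F)$, so we are done by induction. Thus we may assume that $B$ is vertical and $K_F\sim_\Q0$.

Let $\rho\colon F\dar J_1$ be given by tameness, and let $A_F$ be a general member of a linear system defining $\rho$. On a resolution $\widetilde F$, the pullback of $A_F$ is the sum of the pullback of an ample divisor on $J_1$ and an effective exceptional divisor $E$. As $F$ is terminal, $E$ is at most a multiple of $K_{\widetilde F/F}$. So $E$ has numerical dimension zero on the general fiber of $\rho$. Hence $\kappa(A_F)=\kappa_\sigma(A_F)=\dim J_1$, and $\rho$ is the Iitaka fibration of $A_F$.

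Let $A$ be the closure of $A_F$. By \cite[Theorem 4.3]{gl} and \cite[Theorem 2.12]{hx}, the pair $(V,\delta A)$ has a good minimal model over $J$ for small $\delta>0$. Its ample model $J_2$ underlies a Calabi--Yau pair, and the generic fiber of $J_2\to J$ is birational to $J_1$. By induction, $J_2$ is tame. We replace $J$ by $J_2$, and $V$ by a terminalization of the underlying variety of the good minimal model.
\end{step}

\begin{step}\label{e2}
In this step, we bound the image of a general fiber in $R(V)$.

By \cite[Theorem 2.12]{hx}, we may assume that $K_V\sim_{\Q,J}0$, after changing $J$ birationally. Let $N$ be the closure of the divisor on $F$ given by Lemma \ref{weil}. Pass to the ample model of $N$ over $J$, which exists by \cite{bchm}, and add to $N$ the pullback of a sufficiently ample Cartier divisor. Now $V$ is canonical, $N$ is an ample Weil divisor, and $N|_F$ has bounded volume.

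Let $\pi\colon V\dar R\subset\mathbb P^M$ and $c$ be as in Lemma \ref{dom}. Let $\Phi_j$ be the closure of the image of a general geometric fiber $F_j$. Put $a=\dim F_j$ and $b=\dim\Phi_j$. By (F4), $|mN|_{F_j}|$ is birational for a bounded $m$. Since $N$ and $\pi^*\mathcal O(1)$ are nef on a resolution, we get
\[
m^{b-a}\deg\Phi_j\le(\pi^*\mathcal O(1))^b\cdot N^{a-b}\cdot F_j\le c^b\,N^a\cdot F_j.
\]
So $\deg\Phi_j$ is bounded.

The $\Phi_j$ cover $R$, so they are not uniruled. On smooth models, $K_{F_j}$ minus the pullback of $K_{\Phi_j}$ is pseudo-effective by \cite[Theorem 1.2]{cp}. Hence $\kappa_\sigma(\Phi_j)=0$.
\end{step}

\begin{step}
In this step, we show that the $\Phi_j$ are the fibers of a fibration of $R$.

Let $J'$ be the closure of the image of $J$ in the Hilbert scheme of $R$, and let $U\to J'$ be the main component of the universal family. Let $\Phi$ be a general member, and let $l$ be its codimension in $R$. For general $r\in\Phi$, the map
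\[
\tau_r\colon T_{[\Phi]}J'\to N_{\Phi/R,r}
\]
is surjective. Fix a nonzero $u$-canonical form on a resolution of $R$. Contracting it with $(v_1\wedge\dots\wedge v_l)^{\otimes u}$, where $v_i\in T_{[\Phi]}J'$, gives a regular $u$-canonical form on a resolution of $\Phi$. All these forms are proportional, since $\kappa(\Phi)\le0$. So the ratios of the maximal minors of $\tau_r$ are constant, and $\ker\tau_r$ is independent of $r$. Since $J'$ lies in the Hilbert scheme, this kernel is zero. Thus $U\to R$ is generically finite.

The map $\pi$ has irreducible general fibers and factors through a dominant map to $U$. So $U\to R$ is birational, and we obtain $R\dar J'$ over $K$ with general fibers $\Phi_j$.

The map $V\dar J\times_{J'}R$ is dominant. Hence the general fibers of $J\dar J'$ are dominated by those of $\pi$, and are rationally connected. Therefore $R(J')=R(J)$, and $J'$ is tame. If $b=0$, then $R$ is birational to $J'$. If $b>0$, then $R\dar J'$ has the required fibers by Step \ref{e2}. In both cases $V$ is tame.\qedhere
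\end{step}
\end{proof}

\begin{lem}\label{base}
Let $(X,B)$ be a Calabi--Yau pair of fixed positive dimension and index $n$, with $X$ of Fano type. Then there are a $\Q$-factorial model $Y\to X$ extracting only lc places and a $\Q$-divisor $A$ on $Y$ whose ample model $T$ has the following properties. We have $\dim T>0$, there is an lc pair $(T,B_T)$ with $(T,\Supp B_T)$ bounded, and the center on $T$ of every lc place of $(X,B)$ is $T$ or an lc center.
\end{lem}

\begin{proof}[Proof of Lemma \ref{base}]
We may assume that $(X,B)$ is $\Q$-factorial and dlt. Run the $K_X$-minimal model program to get a Mori fiber space $g\colon X'\to T_1$. By (F5), $X'$ is $\frac1n$-lc. If $T_1$ is a point, we take $T=X'$ and use (F3).

Otherwise, Lemma \ref{cbf} and induction give $\mu\colon Y_1\to T_1$ and a divisor
\[
A_1=\mu^*A_0-\sum a_iE_i,
\]
where the $E_i$ are exceptional lc places. Replacing the negative $a_i$ by zero does not change the section ring. By Lemma \ref{cbf} (ii), there are lc places $E'_i$ of $(X,B)$ with $\ord_{E_i'}|_{k(T_1)}=m_i\ord_{E_i}$. Let $Y$ be a model on which they are divisors, and let $A$ be the pullback of $g^*A_0$ minus $\sum a_im_iE'_i$. Then $A$ and $A_1$ have the same section ring. The assertion on centers follows from Lemma \ref{cbf} (i).
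\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
\setcounter{step}{0}
We use induction on $d$. By Remark \ref{closed}, we may assume that $z$ is closed. If $x$ is the generic point of $X$, the assertion follows from (F1). So let $x$ be the generic point of an lc center $V$.

\begin{step}\label{t1}
Suppose that $\dim Z>0$. If $V$ is not minimal, apply Proposition \ref{descent}. By part (2) of it, $k(x)$ is the function field of a rationally connected variety over $k(x'')$. So replacing $x$ by $x''$ changes neither $K$ nor the base of the MRC fibration. After at most $d$ such replacements, either the ambient dimension has dropped or $V$ is minimal. In the latter case, Proposition \ref{toFano} lowers the ambient dimension. We conclude by induction.
\end{step}

\begin{step}
Suppose that $Z=\Spec k$. By Lemma \ref{adj}, applied near $x$, there is an lc place $S$ whose generic fiber over $V$ is rationally connected. It suffices to treat $S$. By (F2), we may assume that $(X,B)$ has bounded index. By Lemma \ref{base} and (F1), we may assume that there is a contraction $X\to T$ with $T$ as in that lemma, and that $S$ is a divisor on $X$.

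The image $T_S\subset T$ of $S$ has bounded degree by Lemma \ref{bdd}. Let $S^\nu\to J\to T_S$ be the Stein factorization of the normalization. By adjunction and Lemma \ref{cbf}, both $S^\nu$ and $J$ underlie Calabi--Yau pairs.

Since $\dim T>0$, the theorem holds for $(X,B)\to T$ by Step \ref{t1} and Remark \ref{closed}. So $J\to T_S$ has bounded degree, and the generic fiber of $S^\nu\to J$ is tame. The hyperplane class of $T$ therefore pulls back to a free ample divisor $N$ of bounded degree on $J$. In particular, $[K:k]$ is bounded.

Apply Lemma \ref{dom} to the pullback of $N$ to a crepant terminal model of $J$. The inequality in Step \ref{e2} of the proof of Proposition \ref{ext}, with $m=1$, shows that $R(J)\subset\mathbb P^M$ has bounded degree. Since $\kappa_\sigma(R(J))=0$, the variety $J$ is tame. By Proposition \ref{ext}, $S^\nu$ is tame.\qedhere
\end{step}
\end{proof}

\section{Proofs of the Main Results}\label{sec6}

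In this section, we assemble the proofs of the theorems and corollaries of Section \ref{sec1}. We need one more lemma, a special case of the ascending chain condition for $\mathbb R$-complementary thresholds (cf.\ \cite{hls}).

\begin{lem}\label{acc}
Let $X\to Z$ be a contraction of Fano type with $\dim X=d$, and let $D$ be a prime divisor over $X$ lying over a closed point $z$. Let $c(X/Z)$ be the supremum of $1-a(D,X,B)$ over all Fano type fibrations $(X,B)\to Z$ near $z$, and assume that it is positive. Then the supremum is attained. It belongs to a set which depends only on $d$ and satisfies the ascending chain condition.
\end{lem}

\begin{proof}[Proof of Lemma \ref{acc}]
We may assume that $X$ is $\Q$-factorial and that $D$ is a divisor on $X$. Put $c=c(X/Z)$. For rational $s>0$, a boundary $B\ge sD$ as above exists if and only if the $-(K_X+sD)$-minimal model program ends with a minimal model $X'$ such that $(X',sD')$ is lc over a neighborhood of $z$. There are only finitely many possible outputs.

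If $c<1$, choose a sequence $s\downarrow c$ with a common output. If it is a minimal model, then $c$ is the lc threshold of $D'$. If it is a Mori fiber space with general fiber $F$, then $(F,cD'|_F)$ is lc, $K_F+cD'|_F\equiv0$, and $D'|_F\ne0$. So $c$ is rational, and \cite[Theorems 1.1 and 1.5]{hmx} give the ascending chain condition. A sequence $s\uparrow c$ with a common minimal model shows that $c$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\setcounter{step}{0}
After replacing $t$ by $t/2$, we may assume that $B$ is rational. We prove the bound for all $t$-points by induction on $d$, simultaneously for all $t$ and all fields. Generic points are covered by Lemma \ref{rc}. By Remark \ref{closed} and induction, the bound holds in dimension $d$ whenever $z=f(x)$ is not closed. So let $z$ be closed.

In Steps \ref{m1}--\ref{m3} we treat the case $\dim Z>0$. In Steps \ref{m4} and \ref{m5} we treat the case $\dim Z=0$. We use \eqref{tower} throughout.

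\begin{step}\label{m1}
In this step, we bound $[k_D:k(z)]$. A bound of this kind is due to Jiang and Qu (see \cite{jq}).

Adding to $B$ a multiple of the pullback of a general divisor through $z$, we may assume that there is an lc center over $z$. Take $S_0$ from Lemma \ref{kol}, extract it, and run the $(-S_0)$-minimal model program. Then $S_0$ is the support of the fiber over $z$. By Lemma \ref{kol} (ii), it is of Fano type and $H^0(S_0,\mathcal O_{S_0})=k(z)$. If $D=S_0$, we are done. Otherwise, we apply Lemma \ref{diff}, and then the induction hypothesis to $D'$ on a model of $S_0$ on which it is a divisor.

In particular, we may now assume that $x$ is not closed.
\end{step}

\begin{step}\label{m2}
In this step, we move $x$ into an lc center over $z$.

Consider all contractions $X_1\to Z_1$ of Fano type over $Z$ such that $X_1$ is birational to $X$ and isomorphic to it near $x$, the image $z_1$ of $x$ is closed, and $c(X_1/Z_1)\ge t$. By Lemma \ref{acc}, one of them has maximal $c(X_1/Z_1)$. By Step \ref{m1}, $[k(z_1):k(z)]$ is bounded. So we may assume that $X\to Z$ is maximal and that $B$ attains $c(X/Z)$. Then there is an lc center over $z$, since otherwise we could add to $B$ a small multiple of the pullback of a divisor through $z$.

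Suppose that no lc center over $z$ contains $x$. Choose a Cartier divisor $G$ through $z$ such that all lc centers in $f^*G$ lie over $z$. Lemma \ref{sep} gives a model, isomorphic to $X$ near $x$, on which the pullback of $G$ is $P+H$. Here $P\ne0$ lies over $z$, and $x\in H\setminus P$.

Apply Lemma \ref{move} to $P$ and $x$, obtaining a birational morphism $g\colon X'\to X''$. Since $P+H$ is pulled back from $Z$, we have $p^*H\ge q^*H'$. So $(X',B+\delta H')$ is lc. The divisor $-(K_{X'}+B+\delta H')\sim_{\Q,Z}\delta P'$ is $g$-ample, and
\[
a(D,X',B+\delta H')<a(D,X,B).
\]
If $x''=g(x)$ were closed, we would get $c(X'/X'')>c(X/Z)$, contrary to maximality. Hence $x''$ is not closed, and $\irr(k(x)/k(x''))$ is bounded. Moreover, $x''\in g(P')$ lies on an lc center over $z$. We replace $(X,x)$ by $(X'',x'')$.
\end{step}

\begin{step}\label{m3}
We apply Proposition \ref{descent} repeatedly. By part (2) of it and induction, each of the extensions $k(x)/k(x'')$ has bounded degree of irrationality. After at most $d$ applications, either the ambient dimension has dropped or $x$ lies on a minimal lc center over $z$. In the latter case, we apply Proposition \ref{toFano}. By induction, this settles the case $\dim Z>0$.
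\end{step}

\begin{step}\label{m4}
From now on $Z=\Spec k$. By (F2), after decreasing $t$, we may assume that $(X,B)$ has bounded index $n$. In this step, we reduce to the case where $(X,B)$ is klt or $x$ lies on a minimal lc center.

Suppose that $(X,B)$ is not klt and that $x$ lies on no lc center. Take a $\Q$-factorial dlt model, and let $Y$ be the ample model of $-\lfloor B\rfloor$ over $X$. Then $Y\to X$ is an isomorphism near $x$, and $P=\lfloor B_Y\rfloor$ is $\Q$-Cartier. By (F5), $(Y,B-P)$ is $\frac1n$-lc. In particular, $P\ne0$.

Apply Lemma \ref{move} to $P$ and $x$. Then $(X',B-P')$ is $\frac1n$-lc. If $X''$ is a point, then $X'$ is bounded by (F3), and Lemma \ref{bdd} finishes the proof. Otherwise, $\irr(k(x)/k(g(x)))$ is bounded by the case of a positive-dimensional base. If $\dim X''<d$, we conclude by Lemma \ref{cbf} and induction. If $g$ is birational, then $g(x)$ lies on an lc center.

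So we may assume that $x$ lies on an lc center. We then apply Proposition \ref{descent} as in Step \ref{m3}. Its birational steps preserve the index.
\end{step}

\begin{step}\label{m5}
Let $W$ be the minimal lc center containing $x$, and let $(S,B_S)\to W$ be given by Lemma \ref{adj}. If $(X,B)$ is klt, put $S=W=X$. Then $(S,B_S)$ has index $n$, and $x$ is a $t$-point of a klt Calabi--Yau pair $(W,B_W)$. Put $R=R(W)$. By Theorem \ref{tame}, $\irr(k(R)/k)$ is bounded.

We claim that every divisor $E$ with $a(E,W,B_W)<1$ dominates $R$, and argue by induction on $\dim W$. The divisor $E$ is a boundary component on a terminalization, whose canonical divisor is therefore not pseudo-effective. Its minimal model program ends with a Mori fiber space over some $T$ with $R(T)=R$. If $E$ dominates $T$, we are done. Otherwise, Lemma \ref{cbf} reduces the claim to the klt Calabi--Yau pair $(T,B_T)$.

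The fibers of a resolution of $W$ are rationally chain connected by \cite{hm}. Hence the MRC fibration $W\dar R$ restricts to a proper morphism from an open subset of $W$ to an open subset of $R$. By the claim, $x$ lies on its generic fiber $W_\eta$, which is rationally connected.

Apply Lemma \ref{cbf} (iii) to $S_\eta\to W_\eta$. We obtain a klt Calabi--Yau pair $(W_\eta,\Delta)$ of bounded index over $k(R)$ for which $x$ is a $t$-point. By Proposition \ref{rccy} and Lemma \ref{bdd}, $\irr(k(x)/k(R))$ is bounded. Hence so is $\irr(k(x)/k)$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bl}]
Apply Theorem \ref{main} to the generic point of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sing}]
By (F1), there is a crepant model $(X,B)\to(Z,\Delta)$ of Fano type over $Z$ on which $D$ is a divisor. Apply Corollary \ref{cor-bl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-contr}]
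Let $z$ be the image of the divisor. By \cite{oai-cartier}, there are $t>0$, depending only on $d$ and $\epsilon$, and a Cartier divisor $G$ through $z$ such that $(X,tf^*G)$ is lc over a neighborhood of $z$. Add a general boundary which is $\Q$-linearly equivalent to $-K_X$ over $Z$, and apply Corollary \ref{cor-bl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lc}]
This follows from Theorem \ref{tame}, since a tame variety and the base of its MRC fibration have bounded degree of irrationality.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BFMT]{bfmt} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, Baily--Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

\bibitem[B1]{bir-compl} C.~Birkar, Anti-pluricanonical systems on Fano varieties, Ann. of Math. (2) \textbf{190} (2019).

\bibitem[B2]{bir-bab} C.~Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. (2) \textbf{193} (2021).

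\bibitem[B3]{bir-pol} C.~Birkar, Geometry of polarised varieties, Publ. Math. IH\'ES \textbf{137} (2023).

\bibitem[B4]{bir-fib} C.~Birkar, Boundedness of Fano type fibrations, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024).

\bibitem[B5]{bir-sing} C.~Birkar, Singularities on Fano fibrations and beyond, arXiv:2305.18770.

\bibitem[BCHM]{bchm} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BL]{bl} C.~Birkar, K.~Loginov, Bounding non-rationality of divisors on 3-fold Fano fibrations, J. Reine Angew. Math. \textbf{779} (2021).

\bibitem[BQ1]{bq1} C.~Birkar, S.~Qu, Irrationality of degenerations of Fano varieties, arXiv:2401.07233.

\bibitem[BQ2]{bq2} C.~Birkar, S.~Qu, Stein degree on log Calabi--Yau fibrations, arXiv:2509.20948.

\bibitem[BQ3]{bq3} C.~Birkar, S.~Qu, Stein degree over fields of characteristic zero, arXiv:2610.16205.

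\bibitem[BDPP]{bdpp} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[CP]{cp} F.~Campana, M.~P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[DHP]{dhp} J.-P.~Demailly, C.~D.~Hacon, M.~P\u aun, Extension theorems, non-vanishing and the existence of good minimal models, Acta Math. \textbf{210} (2013).

\bibitem[Fu1]{fujino-fund} O.~Fujino, Fundamental theorems for the log minimal model program, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[Fu2]{fujino-rcc} O.~Fujino, Rational chain connectedness in the complex analytic setting, arXiv:2602.19415.

\bibitem[GL]{gl} Y.~Gongyo, B.~Lehmann, Reduction maps and minimal model theory, Compos. Math. \textbf{149} (2013).

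\bibitem[GHS]{ghs} T.~Graber, J.~Harris, J.~Starr, Families of rationally connected varieties, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[HM]{hm} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, On Shokurov's rational connectedness conjecture, Duke Math. J. \textbf{138} (2007).

\bibitem[HMX1]{hmx} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, C.~Xu, ACC for log canonical thresholds, Ann. of Math. (2) \textbf{180} (2014).

\bibitem[HMX2]{hmx2} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, C.~Xu, Boundedness of moduli of varieties of general type, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[HX]{hx} C.~D.~Hacon, C.~Xu, Existence of log canonical closures, Invent. Math. \textbf{192} (2013).

\bibitem[HJ]{hj} J.~Han, C.~Jiang, Birational boundedness of rationally connected log Calabi--Yau pairs with fixed index, Algebr. Geom. Phys. \textbf{1} (2024).

\bibitem[HLS]{hls} J.~Han, J.~Liu, V.~V.~Shokurov, ACC for minimal log discrepancies of exceptional singularities, arXiv:1903.04338.

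\bibitem[JQ]{jq} X.~Jiang, S.~Qu, Stein degree on birational log Calabi--Yau fibrations, arXiv:2611.25501.

\bibitem[K1]{kollar-eff} J.~Koll\'ar, Effective base point freeness, Math. Ann. \textbf{296} (1993).

\bibitem[K2]{kollar-cbf} J.~Koll\'ar, Kodaira's canonical bundle formula and adjunction, in \emph{Flips for 3-folds and 4-folds}, Oxford Univ. Press, 2007.

\bibitem[K3]{kollar} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[LA]{nonvan} Log abundance via pluricanonical nonvanishing, preprint, arXiv:2612.25116.

\bibitem[LM]{lm} S.~Lyu, T.~Murayama, The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero, arXiv:2209.08732.

\bibitem[OX]{ox} Y.~Odaka, C.~Xu, Log-canonical models of singular pairs and its applications, Math. Res. Lett. \textbf{19} (2012).

\bibitem[O1]{oai} OpenAI, Log abundance in characteristic zero, preprint, 24 September 2026, github.com/openai/math.

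\bibitem[O2]{oai-cartier} OpenAI, Uniform Cartier sections for Fano type contractions, preprint, 25 September 2026, github.com/openai/math.

\bibitem[O3]{oai-stein} OpenAI, Arithmetic Stein-degree bounds for log Calabi--Yau pairs, preprint, 25 September 2026, github.com/openai/math.

\bibitem[XC]{cxu} C.~Xu, Finiteness of algebraic fundamental groups, Compos. Math. \textbf{150} (2014).

\bibitem[XF]{fxu} F.~Xu, On the cone conjecture and boundedness of rationally connected pairs, arXiv:2612.18546.

\bibitem[Z]{zhang} Q.~Zhang, Rational connectedness of log $\Q$-Fano varieties, J. Reine Angew. Math. \textbf{590} (2006).

\end{thebibliography}

\end{document}
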